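\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{enumitem,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\res}{\mathrm{R}}
\newcommand{\calo}{\mathcal O}
\newcommand{\calg}{\mathcal G}
\newcommand{\aff}{\mathbb A}
\newcommand{\ff}{\mathbb F}
\renewcommand{\bar}[1]{{\overline{#1}}}

\title{Albanese base change along inseparable extensions and over arbitrary bases}
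\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the ground field is extended from $K$ to $L$, the Albanese variety of an incomplete variety can change by a purely inseparable isogeny. We show that, contrary to a statement in the literature, this isogeny is not computed by the $L/K$-image, and we describe its kernel. For every extension $L/K$ we find the optimal bound on the height of the kernel. For a class of extensions which includes the perfect closure and all extensions of exponent one, we list exactly the isogenies that occur. We also determine the $K$-schemes over which the Albanese morphism remains universal. In positive characteristic, it remains universal over all $K$-schemes if and only if every regular function on the variety is constant.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a scheme of finite type over a field $K$, not necessarily separated or reduced. An \emph{Albanese morphism} for $V$ is a morphism
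\[
a\colon V\longrightarrow \alb^1_{V/K}
\]
to a torsor under an abelian variety $\alb_{V/K}$, through which every other such morphism factors uniquely. We call $V$ \emph{admissible} if it is nonempty and $K$ is the only finite dimensional $K$-subalgebra of $\Gamma(V,\calo_V)$, and \emph{geometrically admissible} if $V_{\bar K}$ is admissible. Geometrically connected and geometrically reduced schemes are geometrically admissible. Only admissible schemes can have an Albanese morphism \cite[Thm.~1.4]{ACMV}, and all of them do. Existence is due to Serre and Wittenberg for geometrically integral schemes \cite{Ser60,Wit08} and to Schr\"oer for separated schemes \cite{Sch}; Proposition~\ref{P:exist} gives a short proof in general.

Now let $L/K$ be an extension of fields such that $V_L$ is admissible. The universal property gives a surjective homomorphism
\[
\beta_{L/K}\colon \alb_{V_L/L}\longrightarrow(\alb_{V/K})_L,
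\]
and the base change problem is to determine $N_{L/K}:=\ker\beta_{L/K}$. This kernel is trivial when $V$ is proper, by work of Grothendieck, Conrad, and Laurent--Schr\"oer \cite{FGA,Con17,LS}, but not in general, by an example of Raynaud \cite[Ex.~4.2.7]{Bri17}. For separated $V$, Schr\"oer shows that $N_{L/K}$ is infinitesimal, and trivial if $L/K$ is separable \cite[Thm.~6.1]{Sch}. For geometrically connected and geometrically reduced $V$, the main theorem of Achter, Casalaina-Martin and Vial \cite{ACMV} states that (A) $N_{L/K}$ is trivial if $L/K$ is separable, and that (B) $\alb_{V/K}$ is Chow's $L/K$-image $\im_{L/K}\alb_{V_L/L}$ if $L/K$ is purely inseparable. Statement (B) would settle the problem. However, it fails for every nontrivial purely inseparable extension:

\begin{exa}[The Albanese variety is not the $L/K$-image]\label{E:image}
Let $L/K$ be a nontrivial purely inseparable extension in characteristic $p$. Choose $t\in K\smallsetminus K^p$ with $K':=K(t^{1/p})\subseteq L$, and an elliptic curve $E/K$ with $j$-invariant $t$. Let $V=\res_{K'/K}(E_{K'})$ be the Weil restriction, a smooth connected group of dimension $p$. The counit $u\colon V_{K'}\to E_{K'}$ is surjective with smooth connected unipotent kernel, so it is an Albanese morphism over $K'$ and over $L$. By Chow's rigidity theorem, $\im_{L/K}\alb_{V_L/L}=E$, and $\beta_{K'/K}$ is defined over $K$. If $\beta_{K'/K}$ were an isomorphism, then $u$ would be defined over $K$. Its adjoint, the identity of $V$, would then factor through the curve $E$, which is absurd. On the other hand, $N_{K'/K}$ is killed by Frobenius (Lemma~\ref{L:frob}). Hence $\alb_{V/K}\cong E^{(p)}$, and this curve has $j$-invariant $t^p\neq t$.
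\end{exa}

The source of the discrepancy is identified in Remark~\ref{R:ACMV}. Statement (A) is correct, and it is the case $e(L/K)=0$ of our first result. In Theorems~\ref{T:A}--\ref{T:C}, the field $K$ has characteristic $p>0$. A group scheme has \emph{height} $\le m$ if it is killed by the iterated relative Frobenius $F^m$. The \emph{inseparability exponent} of an arbitrary extension $L/K$ (compare \cite{Kra70}) is
\[
e(L/K)=\inf\{e\ge 0: KL^{p^e}\text{ is separable over }K\}\in\{0,1,\dots,\infty\}.
\]

\begin{teoalpha}[Proposition~\ref{P:bound} and Theorem~\ref{T:sharp}]\label{T:A}
Let $L/K$ be any extension of fields. If $V_L$ is admissible, then $N_{L/K}$ is infinitesimal of height at most $e(L/K)$. Conversely, every integer $0\le h\le e(L/K)$ is the height of $N_{L/K}$ for some smooth affine geometrically integral $V/K$.
\end{teoalpha}

In particular, Albanese varieties commute with base change along $L/K$ for all $V$ if and only if $L/K$ is separable. It is not enough that $K$ be algebraically closed in $L$.

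The next result replaces statement (B). Put $L_m=\{\lambda\in L:\lambda^{p^m}\in K\}$. Following Sweedler and Waterhouse \cite{Swe68,Wat75}, the extension $L/K$ is \emph{modular} if, for every $m$, the fields $L^{p^m}$ and $K$ are linearly disjoint over their intersection.

\begin{teoalpha}[\S\ref{S:kernel} and Theorem~\ref{T:sharp}]\label{T:B}
Let $V/K$ be geometrically admissible.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a commutative affine $K$-group scheme $U$ of finite type such that, for every extension $L/K$, the group $N_{L/K}$ is the largest finite quotient of $U_L$.
\item If $L/K$ is modular, then $(N_{L_m/K})_L$ is the largest quotient of $N_{L/K}$ of height $\le m$. Conversely, an extension with this property for all $m$ and all smooth geometrically integral $V$ is modular.
\item One has $N_{L/K}=0$ for all $L/K$ if and only if $N_{K^{1/p}/K}=0$. If $V$ is geometrically normal, then
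\[
\dim\lie N_{\bar K/K}=\dim\ker\big(a^*\colon H^0(\alb^1_{V/K},\Omega^1)\to\Omega^1_{K(V)/K}\big).
\]
\end{enumerate}
\end{teoalpha}

The group $U$ is explicit. If $L/K$ is finite and purely inseparable, then $\alb_{V/K}$ is the largest abelian quotient of the subgroup $G\subseteq\res_{L/K}\alb_{V_L/L}$ generated by $V$, and $U=\ker(G\to\alb_{V/K})$ for $L$ large. Part (iii) says that a geometrically normal variety satisfies base change for all fields exactly when it satisfies the conclusion of Igusa's theorem on $1$-forms \cite{Igu55,Ser60}.

No formula can recover $\alb_{V/K}$ from the abelian variety $\alb_{V_L/L}$ alone, as the following classification shows.

\begin{teoalpha}[Theorem~\ref{T:class}]\label{T:C}
Let $L/K$ be purely inseparable of exponent $n\le\infty$, and assume that $K^{1/p^m}\subseteq L$ for all $m<n$. Let $B$ be an abelian variety over $K$, and let $\varphi\colon A\to B_L$ be an isogeny over $L$ with infinitesimal kernel. Then $\varphi$ is the base change morphism $\beta_{L/K}$ of some $V$ with $\alb_{V/K}=B$ if and only if
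\begin{enumerate}[label=\rm(\alph*)]
\item $\ker\varphi$ has height at most $n$, and
\item for every $m$, the subgroup scheme $\varphi(\ker F^m_A)\subseteq B_L$ is defined over $K$.
\end{enumerate}
In that case, $V$ can be chosen smooth and affine of dimension $\dim B+1$.
\end{teoalpha}

The hypothesis holds for the perfect closure, for the fields $K^{1/p^n}$, and for all extensions of exponent one. If $[K:K^p]=p$, as for local and global function fields, then Theorems~\ref{T:A} and~\ref{T:C} list the possible isogenies for all extensions of $K$ (Remark~\ref{R:class}). For a general extension of a general field, we obtain the optimal bound and the description of the kernel, but not such a list.

\medskip

We turn to base change along arbitrary $K$-schemes, in any characteristic. Say that $a$ is \emph{universal over} a $K$-scheme $S$ if, for every open $S'\subseteq S$, every $S'$-morphism from $V_{S'}$ to a torsor under an abelian scheme over $S'$ factors uniquely through $a_{S'}$. This holds for all $S$ when $V$ is proper \cite{FGA,Con17,LS}. Without properness, \cite[Thm.~C]{ACMV} treats limits of smooth $K$-schemes. The general answer is as follows.

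\begin{teoalpha}[Proposition~\ref{P:antiaffine} and Theorem~\ref{T:univ}]\label{T:D}
Let $V/K$ be admissible. Then $a$ is universal over a $K$-scheme $S$ if and only if at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $S$ is reduced, and $a$ is universal over the residue field of each generic point of $S$;
\item $\Gamma(V,\calo_V)=K$, and $a^*\colon H^1(\alb^1_{V/K},\calo)\to H^1(V,\calo_V)$ is injective.
\end{enumerate}
In positive characteristic, the injectivity in {\rm(ii)} follows from $\Gamma(V,\calo_V)=K$.
\end{teoalpha}

Thus $a$ is universal over every geometrically reduced $S$. In positive characteristic, the properness hypothesis of Grothendieck and Conrad can be replaced by $\Gamma(V,\calo_V)=K$, and by nothing weaker.

\medskip

Several ingredients have precedents. The existence proof adapts Serre's method of maximal morphisms \cite{Ser60}. The Frobenius factorization of Lemma~\ref{L:frob}, which gives the upper bound in Theorem~\ref{T:A}, is used for semi-abelian Albanese varieties by Steklov \cite[proof of Prop.~3.3]{Ste}; the substance of Theorem~\ref{T:A} is the optimality for every extension. The groups $G$ above are modeled on the pseudo-abelian varieties of Raynaud and Totaro \cite{Tot13}. The equations in \S\ref{S:examples} are modeled on a curve of Mac Lane \cite{ML39}, and Lemma~\ref{L:antiaffine} is a variant of Brion's result that anti-affine groups in positive characteristic are semi-abelian \cite[Prop.~2.2]{Bri09}. None of our proofs uses the base change theorems of \cite{ACMV} or \cite{Sch}.

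\section{Albanese varieties of admissible schemes}

\subsection{Conventions}
An \emph{algebraic group} is a commutative group scheme of finite type over a field, not necessarily smooth, and a \emph{subgroup} is a closed subgroup scheme. We write $G[F^m]=\ker(F^m\colon G\to G^{(p^m)})$, and $|G|$ for the order of a finite group scheme. A quotient is the \emph{largest} with some property if all quotients with that property factor through it. An \emph{abelian torsor} is a torsor under an abelian variety or an abelian scheme; over a general base it may be an algebraic space. For a morphism $f\colon V\to Y$ to a torsor under a commutative group $\calg$, we put
\[
\delta^f_n\colon V^{2n}\to\calg,\qquad (v_1,v_1',\dots,v_n,v_n')\mapsto\sum_i\big(f(v_i)-f(v_i')\big).
\]
We use the following facts throughout.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:rigid} A morphism of abelian torsors is equivariant for a unique homomorphism \cite[Cor.~6.4]{MFK}.
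\item\label{F:serre} An integral affine variety over an algebraically closed field has an Albanese morphism $a$, and $\delta^a_n$ is surjective for large $n$ \cite{Ser60}.
\item\label{F:chow} (Chow) Let $L/K$ be purely inseparable, and let $A$, $B$ be abelian varieties over $K$. Then all homomorphisms $A_L\to B_L$, and all abelian subvarieties of $A_L$, are defined over $K$ \cite[Thm.~3.19 and Cor.~3.21]{Con06}.
\item\label{F:weil} Let $L/K$ be finite, and let $Q$ be a torsor under an abelian variety $A/L$. Then $\res_{L/K}Q$ is a torsor under the smooth connected group $\res_{L/K}A$. If $L/K$ is separable, this group is an abelian variety. If $L/K$ is purely inseparable, the counit $(\res_{L/K}A)_L\to A$ is surjective with smooth connected unipotent kernel \cite[\S A.5]{CGP}.
\item\label{F:maclane} (Mac Lane) In characteristic $p$, the fraction field of an integral $K$-algebra is separable over $K$ if and only if the $p$-th powers of one (equivalently, any) $K$-basis of the algebra are linearly independent over $K$.
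\end{enumerate}

\subsection{Existence}

\begin{lem}\label{L:adm}
Let $V$ be a scheme of finite type over $K$, and let $R=\Gamma(V,\calo_V)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $V$ is admissible, then every morphism with finite image from $V$ to a $K$-scheme of finite type factors through a $K$-point. Moreover, $V$ is geometrically connected and $R$ is reduced.
\item If $V_L$ is admissible, then so is $V$. The converse holds if $L/K$ is separable or if $R$ is geometrically reduced.
\end{enumerate}
In particular, if $V$ is geometrically admissible, then $V_L$ is admissible for every $L/K$.
\end{lem}

\begin{proof}
(i) A finite constructible set consists of closed points. So the scheme-theoretic image is the spectrum of a finite subalgebra of $R$, which must be $K$. Applying this to the morphism from $V$ to its \'etale scheme of connected components shows that $V$ is geometrically connected. A nilpotent element of $R$ generates a finite subalgebra, and so vanishes.

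(ii) We have $\Gamma(V_L,\calo)=R\otimes_KL$, which gives the first assertion. Conversely, let $V$ be admissible and let $D\subseteq R\otimes_KL$ be a finite $L$-subalgebra. By (i), $D\otimes_L\bar L$ is local. If $R$ is geometrically reduced, this ring is also reduced, so $D=L$. If $L/K$ is separable, then $D$ is reduced, hence a purely inseparable extension of $L$. It remains to see, in characteristic $p$, that $f\in D$ and $f^p\in L$ imply $f\in L$. Write $f=\sum r_i\otimes\lambda_i$ with the $\lambda_i$ linearly independent over $K$. The $\lambda_i^p$ are independent as well, so $r_i^p\in K$ for all $i$. As $V$ is admissible, $r_i\in K$.
\end{proof}

Let $V\ne\emptyset$, and let $f\colon V\to Y$ be a morphism to a torsor under an algebraic $K$-group $\calg$. Since $\calg$ is Noetherian, there is a smallest subgroup $G\subseteq\calg$ through which $\delta_1^f$ factors. By descent along $V\to\spec K$, the morphism $V\to Y/G$ factors through a $K$-point. The fiber over that point is a $G$-torsor $X\subseteq Y$ through which $f$ factors. We say that $G$ and $X$ are \emph{generated} by $V$.

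\begin{lem}\label{L:gen}
The formation of $G$ and $X$ commutes with every extension of fields. Two equivariant morphisms from $X$ to a torsor under an algebraic group are equal if they agree on $V$.
\end{lem}

\begin{proof}
Let $G'\subseteq\calg_L$ be a subgroup through which $(\delta^f_1)_L$ factors. The points $T\to\calg$ such that $T_L\to\calg_L$ factors through $G'$ form a subgroup functor. It is represented by a closed subscheme of $\calg$, cut out locally by the coefficients of the equations of $G'$ in a $K$-basis of $L$. Since $\delta_1^f$ factors through it, this subgroup contains $G$. Hence $G_L\subseteq G'$, which proves the first assertion. For the second, $\delta_1^f$ factors through the equalizer of the two underlying homomorphisms, so these are equal. The two morphisms then differ by a translation, which is zero since $V\neq\emptyset$.
\end{proof}

\begin{pro}\label{P:exist}
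An admissible scheme $V$ has an Albanese morphism $a$, and $\delta_n^a$ is surjective for large $n$.
\end{pro}

\begin{proof}
Choose a dense affine open $W_i$ in each reduced irreducible component of $V_{\bar K}$, and put $J=\prod_i\alb_{W_i/\bar K}$. A morphism $f\colon V\to Q$ to a torsor under an abelian variety $C$ induces a homomorphism $f_*\colon J\to C_{\bar K}$. Its image is the smallest abelian subvariety $C'$ such that $V_{\bar K}\to Q_{\bar K}/C'$ has finite image. Thus $C'$ is stable under $\aut(\bar K/K)$, and it descends to $K$ by Galois descent and \ref{F:chow}. By Lemma~\ref{L:adm}(i), $f$ factors through a subtorsor under $C'$. After replacing $Q$ by this subtorsor, $f_*$ is surjective.

Among the morphisms with $f_*$ surjective, choose $a\colon V\to P$ such that the closed subscheme $\ker a_*\subseteq J$ is minimal. Given any $f\colon V\to Q$, the morphism $(a,f)$ factors through a subtorsor $Q'\subseteq P\times Q$ for which $(a,f)_*$ is surjective. By minimality, $\ker(a,f)_*=\ker a_*$. Hence $Q'\to P$ is an isomorphism, and $f$ factors through $a$. By \ref{F:serre}, $\delta^a_n$ is surjective for large $n$. In particular $V$ generates $P$, so the factorization is unique by \ref{F:rigid} and Lemma~\ref{L:gen}.
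\end{proof}

\subsection{Descending factorizations}

\begin{lem}\label{L:descent}
Let $V$ be admissible, with Albanese morphism $a\colon V\to P$. Let $C$ be a $K$-algebra, and let $f\colon V_C\to Q$ be a $C$-morphism to an abelian torsor over $C$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is at most one $C$-morphism $g\colon P_C\to Q$ with $f=g\circ a_C$.
\item Let $(C_i)$ be $C$-algebras such that $C\to\prod C_i$ is injective. If each $f_{C_i}$ factors through $a_{C_i}$, then $f$ factors through $a_C$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n$ with $\delta^a_n$ surjective. The morphism $V\times V^{2n}\to P$, $(v,w)\mapsto a(v)+\delta_n^a(w)$, is surjective. Since $P$ is integral, it is flat on a nonempty open subscheme $T_0$. Put $T=T_0\times V^{2n}$ and
\[
\sigma\colon T\to P,\qquad (v,w,w')\mapsto a(v)+\delta^a_n(w)+\delta^a_n(w').
\]
This is the composition of a flat morphism $T\to P\times V^{2n}$, an automorphism of $P\times V^{2n}$, and the projection to $P$. It is surjective because $\delta^a_n$ is. So $\sigma$ is faithfully flat. Define $\sigma^f\colon T_C\to Q$ by the same formula, with $f$ in place of $a$. If $f=g\circ a_C$, then $\sigma^f=g\circ\sigma_C$ by \ref{F:rigid}. This proves (i).

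For (ii), note that $D\otimes_KC\to\prod_iD\otimes_KC_i$ is injective for every $K$-algebra $D$. Since $Q$ is separated over $C$, it follows that for any $K$-scheme $Y$, two $C$-morphisms $Y_C\to Q$ are equal if they agree over every $C_i$. Taking $Y=T\times_PT$, we see that $\sigma^f$ descends to a morphism $g\colon P_C\to Q$. Over each $C_i$, this is the given factorization. Taking $Y=V$ gives $f=g\circ a_C$.
\end{proof}

\section{Base change of field}

Let $L/K$ be an extension such that $V_L$ is admissible. Then $a_L$ factors through a morphism $\alb^1_{V_L/L}\to(\alb^1_{V/K})_L$, and $\beta_{L/K}$ is its underlying homomorphism. It is surjective because $\delta_n^a$ is. It is an isomorphism if and only if every morphism from $V_L$ to an abelian torsor factors through $a_L$. For a tower $M/L/K$ with $V_M$ admissible, we write $\beta_{M/L}$ and $N_{M/L}$ for the objects attached to $V_L$. Since $\beta_{M/K}=(\beta_{L/K})_M\circ\beta_{M/L}$, there is an exact sequence
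\begin{equation}\label{E:tower}
0\longrightarrow N_{M/L}\longrightarrow N_{M/K}\longrightarrow(N_{L/K})_M\longrightarrow0 .
\end{equation}

We first need the separable case (compare \cite[Thm.~6.1]{Sch} and \cite[Thm.~A]{ACMV}).

\begin{pro}\label{P:sep}
If $V$ is admissible and $L/K$ is separable, then $N_{L/K}=0$.
\end{pro}

\begin{proof}
Let $f\colon V_L\to Q$ be a morphism to an abelian torsor. If $L/K$ is finite, then the adjoint $V\to\res_{L/K}Q$ factors through $a$ by \ref{F:weil}, so $f$ factors through $a_L$. In general, $Q$ and $f$ are defined over a finitely generated subalgebra $C\subseteq L$, which we may assume to be smooth over $K$. The closed points $s\in\spec C$ with $\kappa(s)/K$ separable are dense, so $C\to\prod\kappa(s)$ is injective. We conclude by Lemma~\ref{L:descent} and the finite case.
\end{proof}

From here until the end of \S\ref{S:examples}, the field $K$ has characteristic $p>0$.

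\begin{lem}\label{L:frob}
Suppose that $L^{p^m}\subseteq K$ and that $V_L$ is admissible, and put $A=\alb_{V_L/L}$. There is a homomorphism $\gamma\colon\alb_{V/K}\to A_0$ of abelian varieties over $K$ such that $(A_0)_L=A^{(p^m)}$ and $\gamma_L\circ\beta_{L/K}=F^m_A$. In particular, $N_{L/K}$ has height $\le m$.
\end{lem}

\begin{proof}
Let $f\colon V_L\to Q$ be the Albanese morphism. Base change along the homomorphism $L\to K$, $\lambda\mapsto\lambda^{p^m}$, turns $f$ into a $K$-morphism $f_0\colon V^{(p^m)}\to Q_0$ to a torsor under an abelian variety $A_0$, and $(f_0)_L=f^{(p^m)}$. The morphism $f_0\circ F^m_V$ factors through $a$; let $\gamma$ be the resulting homomorphism. Since $(f_0\circ F_V^m)_L=F^m_Q\circ f$, uniqueness in the universal property of $f$ gives $\gamma_L\circ\beta_{L/K}=F_A^m$.
\end{proof}

\begin{pro}\label{P:bound}
If $V_L$ is admissible, then $N_{L/K}$ is infinitesimal of height at most $e(L/K)$.
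\end{pro}

\begin{proof}
If $e=e(L/K)$ is finite, put $K'=KL^{p^e}$. Then $N_{L/K}=N_{L/K'}$ by Proposition~\ref{P:sep} and \eqref{E:tower}, and this group has height $\le e$ by Lemma~\ref{L:frob}.

In general, the Albanese morphism of $V_L$ is the base change of a morphism defined over a finitely generated subextension $L'$. That morphism factors through $\alb^1_{V_{L'}/L'}$, so $N_{L/L'}=0$ and $N_{L/K}=(N_{L'/K})_L$. Now $L'$ is a finite purely inseparable extension of a separable extension of $K$, so $e(L'/K)$ is finite.
\end{proof}

\begin{rem}\label{R:ACMV}
The proof of \cite[Thm.~B]{ACMV} rests on \cite[Prop.~3.5]{ACMV}, according to which a pointed morphism from a geometrically integral $K$-variety to an abelian $K$-variety descends along purely inseparable extensions. The counit $u$ of Example~\ref{E:image} is a counterexample. The argument given there extends the morphism to a blow-up which is defined only over $L$, and then identifies the two pull-backs of that blow-up to $L\otimes_KL$. Such an identification need not exist. The proof of \cite[Thm.~A]{ACMV} invokes \cite[Thm.~B]{ACMV}, but its statement is contained in Proposition~\ref{P:sep}.
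\end{rem}

\section{Modular extensions of fields}

Recall that $L_m=\{\lambda\in L:\lambda^{p^m}\in K\}$, and put $L_\infty=\bigcup L_m$. Since $L_m^{p^m}=L^{p^m}\cap K$, the extension $L/K$ is modular if and only if, for every $m$,
\begin{equation}\label{E:modular}
(\lambda_i)\text{ linearly independent over }L_m\ \Longrightarrow\ (\lambda_i^{p^m})\text{ linearly independent over }K
\end{equation}
for all families $(\lambda_i)$ in $L$. Separable extensions are modular, and so is every extension with $L$ perfect. A finite purely inseparable extension is modular exactly when it is a tensor product of simple extensions \cite{Swe68}.

\begin{lem}\label{L:modsep}
If $L/K$ is modular, then $L/L_\infty$ is separable.
\end{lem}

\begin{proof}
Let $(\lambda_i)$ be linearly independent over $L_\infty$, and suppose that $\sum\mu_i\lambda_i^p=0$ with $\mu_i\in L_m$. Raising to the power $p^m$ and applying \eqref{E:modular} for $m+1$ gives $\mu_i=0$. Now use \ref{F:maclane}.
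\end{proof}

\begin{lem}\label{L:hopf}
Let $U$ be an affine algebraic $K$-group, and let $L/K$ be modular. Every quotient $U_L\to N$ of height $\le m$ factors through $N'_L$ for some finite quotient $N'$ of $U_{L_m}$.
\end{lem}

\begin{proof}
Put $q=p^m$ and $D=\calo(U)\otimes_KL_m$. The ring $H=\calo(N)$ is a finite dimensional Hopf subalgebra of $D\otimes_{L_m}L$. Fix a basis $(\lambda_i)$ of $L$ over $L_m$, and write each $f\in H$ as $\sum f_i\otimes\lambda_i$. Let $H'\subseteq D$ be the $L_m$-span of all the $f_i$. It is the smallest subspace with $H\subseteq H'\otimes_{L_m} L$, so it is finite dimensional. It is stable under the antipode. Moreover
\[
\sum\Delta(f_i)\otimes\lambda_i=\Delta(f)\in(H'\otimes H')\otimes_{L_m} L,
\]
so $\Delta(H')\subseteq H'\otimes H'$.

If $f$ lies in the augmentation ideal of $H$, then $0=f^q=\sum f_i^q\otimes\lambda_i^q$ in $\calo(U)\otimes_KL$, where $f_i^q\in\calo(U)$. By \eqref{E:modular}, $f_i^q=0$ for all $i$. Thus $H'$ is spanned by $1$ and by nilpotent elements, and it generates a finite dimensional Hopf subalgebra of $D$. The corresponding quotient $N'$ of $U_{L_m}$ has the required property.
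\end{proof}

\begin{lem}\label{L:height}
Let $N$ be an infinitesimal algebraic group over a perfect field. Its largest quotient of height $\le m$ is $N/N_m$, where $N_m^{(p^m)}=F^m(N)$. This quotient has order $|N[F^m]|$.
\end{lem}

\begin{proof}
The subgroup $N_m$ exists because the field is perfect. A quotient $N/N'$ has height $\le m$ if and only if $F^m(N)\subseteq N'^{(p^m)}$. Finally, $|N|/|F^m(N)|=|N[F^m]|$.
\end{proof}

\section{The kernel of base change}\label{S:kernel}

In this section we prove Theorem~\ref{T:B}, apart from the converse in (ii). Part (i) is the case of the next statement in which $\Lambda$ is the perfect closure of $K$.

\begin{teo}\label{T:U}
Let $\Lambda/K$ be purely inseparable, with $V_\Lambda$ admissible. Choose a finite subextension $K'/K$, and a morphism $V_{K'}\to P'$ to a torsor under an abelian variety $A'/K'$ which becomes an Albanese morphism over $\Lambda$. Let $G\subseteq\res_{K'/K}A'$ be the subgroup generated by the adjoint morphism $V\to\res_{K'/K}P'$. Let $L/K$ be any extension which embeds in a separable extension of $\Lambda$. Then:
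\begin{enumerate}[label=\rm(\roman*)]
\item $\alb_{V_L/L}$ is the largest quotient of $G_L$ which is an abelian variety;
\item $U=\ker(G\to\alb_{V/K})$ is affine, and $N_{L/K}$ is the largest finite quotient of $U_L$.
\end{enumerate}
The quotient maps are compatible with the base change morphisms $\beta$.
\end{teo}

\begin{proof}
Let $X\subseteq\res_{K'/K}P'$ be the $G$-torsor generated by $V$, and let $M\supseteq L$ be separable over $\Lambda$. By Lemma~\ref{L:adm}, $V_M$ and $V_L$ are admissible. By Proposition~\ref{P:sep}, $V_M\to P'_M$ is an Albanese morphism. It factors through the equivariant morphism $X_M\to P'_M$ given by the counit.

We claim that every morphism $f\colon V_L\to Q$ to an abelian torsor factors through an equivariant morphism $X_L\to Q$. By the above, $f_M$ factors through an equivariant morphism $g\colon X_M\to Q_M$. Let $Y\subseteq X_L\times Q$ be the subtorsor generated by $V_L$. By Lemma~\ref{L:gen}, both $Y_M$ and $X_M$ are generated by $V_M$, so $Y_M$ is the graph of $g$. Hence $Y\to X_L$ is an isomorphism, which proves the claim.

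Taking for $f$ the Albanese morphism, we obtain a homomorphism $\pi^L\colon G_L\to\alb_{V_L/L}$. It is surjective because $V_L$ generates the target. Uniqueness in Lemma~\ref{L:gen} shows that the $\pi^L$ are compatible with the morphisms $\beta$; in particular, $\beta_{L/K}\circ\pi^L=(\pi^K)_L$.

Suppose that $G_L/U'$ is an abelian variety. Then $V_L\to X_L/U'$ factors through $\alb^1_{V_L/L}$. By Lemma~\ref{L:gen}, so does $X_L\to X_L/U'$. Hence $\ker\pi^L\subseteq U'$, proving (i).

Next, $\pi^L$ induces an isomorphism $U_L/\ker\pi^L\cong N_{L/K}$, and this group is finite by Proposition~\ref{P:bound}. For $L=\Lambda$, the group $\ker\pi^\Lambda$ is unipotent by \ref{F:weil}, so $U$ is affine. Now let $U_L/U'$ be any finite quotient, say killed by $n\geq1$, and put $G'=G_L/U'$. Multiplication by $n$ on $G'$ factors through $(\alb_{V/K})_L$. Its image $nG'$ is therefore an abelian variety. It maps onto $(\alb_{V/K})_L$, so $G'/nG'$ is finite. By Lemma~\ref{L:adm}(i), $V_L\to X_L/U'$ factors through a subtorsor under $nG'$. Since $V_L$ generates $G_L$, we get $G'=nG'$. So $G'$ is an abelian variety, and $\ker\pi^L\subseteq U'$ by (i).
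\end{proof}

\begin{teo}\label{T:modular}
Let $L/K$ be modular, with $V_L$ admissible. Then $N_{L/K}\to(N_{L_m/K})_L$ is the largest quotient of $N_{L/K}$ of height $\le m$.
\end{teo}

\begin{proof}
This quotient has height $\le m$ by Lemma~\ref{L:frob}. By Lemma~\ref{L:modsep}, Theorem~\ref{T:U} with $\Lambda=L_\infty$ applies to both $L$ and $L_m$. A quotient of $N_{L/K}$ of height $\le m$ is a quotient of $U_L$. By Lemma~\ref{L:hopf}, it factors through the base change of a finite quotient of $U_{L_m}$, and hence through $(N_{L_m/K})_L$.
\end{proof}

\begin{cor}\label{C:test}
Let $V$ be geometrically admissible. Then
\[
\deg\beta_{K^{1/p^m}/K}=|N_{\bar K/K}[F^m]|\qquad\text{for all }m.
\]
If $N_{K^{1/p}/K}=0$, then $N_{L/K}=0$ for every extension $L/K$.
\end{cor}

\begin{proof}
The formula follows from Theorem~\ref{T:modular} for $\bar K/K$ and Lemma~\ref{L:height}. If $N_{K^{1/p}/K}=0$, then the infinitesimal group $N_{\bar K/K}$ has trivial Frobenius kernel, so it is trivial. As $\bar L/\bar K$ is separable, $N_{\bar L/K}=0$, and $N_{L/K}=0$ by \eqref{E:tower}.
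\end{proof}

The isomorphism $K^{1/p^m}\cong K$ given by $\lambda\mapsto\lambda^{p^m}$ identifies $V_{K^{1/p^m}}$ with $V^{(p^m)}$. The following result therefore computes the Albanese varieties over the fields $K^{1/p^m}$, and hence over $\bar K$, from the Albanese morphism over $K$.

\begin{teo}\label{T:igusa}
Let $V$ be geometrically connected and geometrically normal. Let $a\colon V\to P$ be its Albanese morphism, and put $B=\alb_{V/K}$.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\alb_{V^{(p^m)}/K}=B/H_m$, where $H_m$ is the smallest subgroup through which the restriction of $\delta_1^a$ to $V\times_{V^{(p^m)}}V$ factors.
\item If $\omega_0$ is the kernel of $a^*\colon H^0(P,\Omega^1_{P/K})\to\Omega^1_{K(V)/K}$, then $\dim\lie N_{\bar K/K}=\dim\omega_0$.
\end{enumerate}
\end{teo}

\begin{proof}
Apply Lemma~\ref{L:frob} to $L=K^{1/p^m}$. In this case $f_0$ is the Albanese morphism of $V^{(p^m)}$, and $\gamma\colon B\to\alb_{V^{(p^m)}/K}$ is an isogeny. By the universal property, a subgroup $H\subseteq B$ contains $\ker\gamma$ if and only if $V\to P/H$ factors through $F^m\colon V\to V^{(p^m)}$. It is enough to have such a factorization at the generic point. Indeed, $F^m$ is a finite homeomorphism and $V^{(p^m)}$ is normal, so a rational function on $V^{(p^m)}$ is regular wherever its pull-back to $V$ is.

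On the smooth locus of $V$, the morphism $F^m$ is faithfully flat. So the factorization exists if $H\supseteq H_m$, and the converse is clear. Thus $\ker\gamma=H_m$, proving (i).

For (ii), identify $H^0(P,\Omega^1_{P/K})$ with the dual of $\lie B$, and let $\mathfrak t\subseteq\lie B$ be the annihilator of $\omega_0$. The function field of $V^{(p)}$ is the kernel of $d\colon K(V)\to\Omega^1_{K(V)/K}$. So $H\supseteq H_1$ if and only if all $1$-forms on $P/H$ pull back to zero in $\Omega^1_{K(V)/K}$, that is, if and only if $\lie H\supseteq\mathfrak t$.

The subspace $\mathfrak t$ is stable under $D\mapsto D^{[p]}$. This can be checked over $\bar K$. There, the Cartier operator $C$ acts on invariant forms, commutes with pull-back, and satisfies $\langle\omega,D^{[p]}\rangle=\langle C\omega,D\rangle^p$ for invariant $\omega$ and $D$ \cite{Ses}. So $\omega_0$ is stable under $C$, and the claim follows. Hence $\mathfrak t$ is the Lie algebra of a subgroup of height $\le1$, which by the previous paragraph is $H_1$. Thus $\deg\gamma=p^{\dim\mathfrak t}$ for $m=1$, and $\deg\beta_{K^{1/p}/K}=p^{\dim B-\dim\mathfrak t}=p^{\dim\omega_0}$. We conclude by Corollary~\ref{C:test}, since $|N[F]|=p^{\dim\lie N}$.
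\end{proof}

\section{Proofs of Theorems \ref{T:A} and \ref{T:C}}\label{S:examples}

\subsection{Twisted cylinders}
All our examples come from one construction. Let $k\supseteq K$ be algebraically closed. Suppose we are given:
\begin{itemize}
\item an abelian variety $B/K$, a dense affine open $B^\circ\subseteq B$, and a smooth morphism $(x_1,\dots,x_r)\colon B^\circ\to\aff^r_K$;
\item powers $q_1,\dots,q_r$ of $p$, and an isogeny $\varphi\colon A\to B_k$ such that $k(A)=k(B)(w_1,\dots,w_r)$, where $w_i^{q_i}=x_i$;
\item elements $s_i\in K$, and positive integers $n_i$ divisible by $q_i$.
\end{itemize}
Let $V\subseteq B^\circ\times\spec K[y_1,\dots,y_r,z]$ be defined by the equations
\begin{equation}\label{E:V}
x_i=y_i^{q_i}+s_iz^{n_i}\qquad(1\le i\le r).
\end{equation}

\begin{lem}\label{L:cyl}
The substitution $w_i=y_i+s_i^{1/q_i}z^{n_i/q_i}$ defines an isomorphism $V_k\cong\varphi^{-1}(B^\circ_k)\times\aff^1$. Thus $V$ is smooth, affine and geometrically integral of dimension $\dim B+1$, and $\alb^1_{V_k/k}=A$. For $K\subseteq M\subseteq k$, the isogeny $\varphi$ factors into finite radicial surjections
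\[
A\longrightarrow(\alb^1_{V_M/M})_k\longrightarrow B_k,
\]
of which the second is defined over $M$.
\end{lem}

\begin{proof}
The substitution identifies $V_k$ with $Y\times\aff^1$, where $Y$ is the finite radicial cover of $B_k^\circ$ given by $w_i^{q_i}=x_i$. The morphism $(w_i)\colon Y\to\aff^r$ is a base change of $(x_i)$, so $Y$ is smooth. Hence $Y$ is the normalization of $B^\circ_k$ in $k(A)$, which is $\varphi^{-1}(B^\circ_k)$. A morphism from $Y\times\aff^1$ to an abelian variety is constant along $\aff^1$, and extends from $Y$ to $A$ by Weil's extension theorem \cite[\S8.4, Cor.~6]{BLR}. So $\alb^1_{V_k/k}=A$. The projection $V_M\to B_M$ gives the factorization. Its first arrow is surjective, and $\varphi$ is finite and radicial, so both arrows are finite and radicial.
\end{proof}

\subsection{Optimality}
Linear relations among $p^m$-th powers in $L$ give rise to failures of base change.

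\begin{pro}\label{P:relation}
Let $q=p^m$, let $\lambda_0,\dots,\lambda_r\in L^\times$, and let $s_1,\dots,s_r\in K$ satisfy
\[
\lambda_0^q=s_1\lambda_1^q+\dots+s_r\lambda_r^q.
\]
There is a smooth affine geometrically integral $V/K$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item The group $N_{L/K}$ has height $\le m$.
\item If $K\subseteq K'\subseteq L$ and $i\ge 0$ are such that $\lambda_0^{p^i},\dots,\lambda_r^{p^i}$ are linearly independent over $K'$, then $N_{L/K'}$ has height $>i$.
\end{enumerate}
\end{pro}

\begin{proof}
By a theorem of Raynaud, every finite commutative group scheme over a field embeds in an abelian variety \cite[Thm.~3.1.1]{BBM}. Embed $\alpha_q$ in an abelian variety $A_1/\ff_p$, and put $B_1=A_1/\alpha_q$. Over a dense affine open $B_1^\circ$, the $\alpha_q$-torsor $A_1\to B_1$ is obtained by adjoining a $q$-th root of a function $x$, and $\alpha_q$ acts on this root by addition. Since $A_1$ is smooth, $dx$ vanishes nowhere.

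Take $k=\bar L$, $B=(B_1^r)_K$, $B^\circ=(B_1^\circ)^r_K$ and $A=(A_1^r)_k$, and let $x_j$ be the function $x$ on the $j$-th factor. Define $V$ by \eqref{E:V}, with $q_j=n_j=q$. For $K\subseteq M\subseteq L$, Lemma~\ref{L:cyl} shows that $N_{k/M}$ is a subgroup of $\ker\varphi=\alpha_q^r$. By \eqref{E:tower},
\[
(N_{L/M})_k=N_{k/M}/N_{k/L}.
\]
This is a subquotient of $\alpha_q^r$, which proves (i).

Consider the epimorphism $\chi\colon\alpha_q^r\to\alpha_q$, $(\xi_j)\mapsto\sum_{j\geq1}\lambda_j\xi_j$, and the function
\begin{equation}\label{E:w}
w=\sum_{j\ge1}\lambda_jw_j=\lambda_0z+\sum_{j\ge1}\lambda_jy_j .
\end{equation}
The second equality uses the given relation, and shows that $w\in\Gamma(V_L,\calo)$. Translation by $\xi\in\alpha_q^r$ sends $w$ to $w+\chi(\xi)$. The abelian variety $A/\ker\chi$ is defined over $L$, and over $B^\circ$ it is given by the equation $w^q=\sum_{j\geq 1}\lambda_j^qx_j$. Hence $V_k\to A/\ker\chi$ is defined over $L$, and factors through $\alb^1_{V_L/L}$. In other words, $\chi$ vanishes on $N_{k/L}$.

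In the situation of (ii), suppose that $N_{L/K'}$ has height $\le i$. Then so does $\chi(N_{k/K'})$, and therefore $w^{p^i}$ is invariant under $N_{k/K'}$. Let $D\subseteq\Gamma(V_{K'},\calo)$ be the coordinate ring of the preimage of $B^\circ_{K'}$ in $\alb^1_{V_{K'}/K'}$. Since $A/N_{k/K'}=(\alb^1_{V_{K'}/K'})_k$, we get from \eqref{E:w} that
\[
w^{p^i}=z^{p^i}\otimes\lambda_0^{p^i}+\sum_{j\ge1}y_j^{p^i}\otimes\lambda_j^{p^i}\ \in\ D\otimes_{K'}k\ \subseteq\ \Gamma(V_{K'},\calo)\otimes_{K'}k .
\]
By linear independence, $z^{p^i}\in D$. This is impossible, because $D$ is finite over $\calo(B^\circ_{K'})$, whereas $z$ is transcendental over $k(B)$.
\end{proof}

We can now complete the proofs of Theorems~\ref{T:A} and~\ref{T:B}.

\begin{teo}\label{T:sharp}
Let $L/K$ be an extension of fields.
\begin{enumerate}[label=\rm(\roman*)]
\item For every integer $0\le h\le e(L/K)$, there is a smooth affine geometrically integral $V/K$ such that $N_{L/K}$ has height exactly $h$.
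\item If $L/K$ is not modular, then there are $m\geq 1$ and a smooth affine geometrically integral $V/K$ such that $N_{L/K}$ has height $\le m$, but $N_{L/K}\to(N_{L_m/K})_L$ is not an isomorphism.
\end{enumerate}
\end{teo}

\begin{proof}
(i) We may assume $h\ge1$. The ring $K[L^{p^{h-1}}]$ has a $K$-basis consisting of elements of $L^{p^{h-1}}$, and its fraction field is not separable over $K$. By \ref{F:maclane}, there are $\lambda_0,\dots,\lambda_r\in L$ whose $p^{h-1}$-th powers are linearly independent over $K$, but whose $p^h$-th powers are not. After renumbering, Proposition~\ref{P:relation} applies with $m=h$, $i=h-1$ and $K'=K$.

(ii) By \eqref{E:modular}, there are $m\ge1$ and elements $\lambda_0,\dots,\lambda_r\in L$ which are linearly independent over $L_m$, but whose $p^m$-th powers are dependent over $K$. Proposition~\ref{P:relation}, with $i=0$ and $K'=L_m$, gives $V$ such that $N_{L/K}$ has height $\le m$ and $N_{L/L_m}\neq0$. Now use \eqref{E:tower}.
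\end{proof}

\subsection{The isogenies that occur}

\begin{teo}\label{T:class}
Let $L/K$ be purely inseparable of exponent $n\le\infty$, with $K^{1/p^m}\subseteq L$ for all $m<n$. Let $B/K$ be an abelian variety of dimension $g$, and let $\varphi\colon A\to B_L$ be an isogeny with infinitesimal kernel $N$. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item There are a scheme $V/K$ with $V_L$ admissible, and isomorphisms $\alb_{V/K}\cong B$ and $\alb_{V_L/L}\cong A$ which carry $\beta_{L/K}$ to $\varphi$.
\item There is such a $V$ which is smooth, affine and geometrically integral of dimension $g+1$.
\item The group $N$ has height $\le n$, and $\varphi(A[F^m])\subseteq B_L$ is defined over $K$ for every $m$.
\end{enumerate}
\end{teo}

\begin{proof}
Clearly (ii) implies (i). Assume (i). The bound on the height is Proposition~\ref{P:bound}. If $m\ge n$, then Lemma~\ref{L:frob} gives a $K$-homomorphism $\gamma$ with $\gamma_L\circ\varphi=F^m$, so that $\varphi(A[F^m])=(\ker\gamma)_L$.

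Suppose $m<n$, and put $M=K^{1/p^m}\subseteq L$. Let $U$ be as in Theorem~\ref{T:U}, with $\Lambda=L$. A quotient of $N_{\bar K}$ of height $\le m$ is a quotient of $U_{\bar K}$. By Lemma~\ref{L:hopf} for $\bar K/K$ and Theorem~\ref{T:U}, it factors through $(N_{M/K})_{\bar K}$. So the latter is the largest such quotient, and Lemma~\ref{L:height} gives
\[
(\alb_{V_M/M})_{\bar K}^{(p^m)}=A_{\bar K}^{(p^m)}/F^m(N_{\bar K}).
\]
The Frobenius morphism from $A_{\bar K}$ to this abelian variety has kernel $(N+A[F^m])_{\bar K}$. By Lemma~\ref{L:frob} for $M/K$, it equals $\gamma_{\bar K}\circ\varphi_{\bar K}$ for a $K$-homomorphism $\gamma$. Again $\varphi(A[F^m])=(\ker\gamma)_L$. This proves (iii).

Now assume (iii), and let $h$ be the height of $N$. If $h=0$, take $V=B^\circ\times\aff^1$ for a dense affine open $B^\circ$. So suppose $h\ge1$. Let $H_m\subseteq B$ be the subgroup with $(H_m)_L=\varphi(A[F^m])$. Put $E=K(B)$ and $E_m=K(B/H_m)$, so that $L(A)\supseteq E\supseteq E_1\supseteq E_2\supseteq\cdots$.

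\smallskip
\emph{Step 1: the field $E_m$ is generated over $K$ by elements of $L(A)^{p^m}$.}
Put $q=p^m$. The morphism $A\to(B/H_m)_L$ has kernel $N+A[F^m]$, so it factors as $\psi\circ F^m$ with $\psi\colon A^{(q)}\to(B/H_m)_L$. The abelian variety $A^{(q)}$ has a model over $L^q$ with function field $L(A)^q$. If $m<n$, then $K\subseteq L^q$. By \ref{F:chow}, $\psi$ is defined over $L^q$, and so $E_m\subseteq L(A)^q$. If $m\ge n$, then $L^q\subseteq K$, and $\psi$ is an isomorphism because $h\le m$. By \ref{F:chow} it is defined over $K$, and so $E_m=K\cdot L(A)^q$.

\smallskip
\emph{Step 2: coordinates for $\varphi$.}
Let $W_m\subseteq\Omega^1_{E/K}$ be the $E$-span of $dE_m$. Its dimension is the rank of the differential of $B\to B/H_m$, namely $d_m=g-\dim\lie H_m$. We have $|H_m|=p^{mg}/|N[F^m]|$. For $m\ge1$ we also have $F(H_m)=H_{m-1}^{(p)}$, because $F(A[F^m])=A[F^{m-1}]^{(p)}$. Therefore $p^{\dim\lie H_m}=|H_m|/|H_{m-1}|$, and
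\[
p^{d_m}=|N[F^m]|\,/\,|N[F^{m-1}]| .
\]
So $d_m=0$ for $m>h$, and $p^{d_1+\dots+d_h}=\deg\varphi$.

Put $r=d_1$. By Step~1 and descending induction on $m$, we can choose $x_1,\dots,x_r\in E$ such that, for every $m\geq1$, the elements $x_1,\dots,x_{d_m}$ lie in $E_m\cap L(A)^{p^m}$ and their differentials form a basis of $W_m$. Let $q_i=p^m$, where $m$ is the largest integer with $i\le d_m$. Then $p\le q_i\le p^h$, $\prod q_i=\deg\varphi$, and $w_i:=x_i^{1/q_i}$ lies in $L(A)$. The $dx_i$ are independent in $\Omega^1_{L(B)/L}$, so the $x_i$ are $p$-independent in $L(B)$. Hence $L(B)(w_1,\dots,w_r)$ has degree $\prod q_i$ over $L(B)$, and equals $L(A)$. Choose a dense affine open $B^\circ$ on which $(x_1,\dots,x_r)$ is a smooth morphism to $\aff^r$.

\smallskip
\emph{Step 3: the variety $V$.}
Since $n\geq h$, there is $t\in K\smallsetminus K^p$ with $t^{1/p^h}\in L$. Define $V$ by \eqref{E:V}, with $s_i=t$ and $n_i=ip^h$. The isomorphism of Lemma~\ref{L:cyl} is then defined over $L$. So $\alb^1_{V_L/L}=A$, and the projection $V\to B$ induces $\varphi$. It remains to show that the finite radicial morphism $\alb^1_{V/K}\to B$ is an isomorphism. The function field of its source is contained in $K(V)$. So it suffices to show that an element $f\in E$ which is a $p$-th power in $K(V)$ is a $p$-th power in $E$.

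We use differentials over $\ff_p$. Since $p$ divides $q_i$ and $n_i$, the presentation \eqref{E:V} shows that the kernel of $K(V)\otimes_E\Omega^1_{E/\ff_p}\to\Omega^1_{K(V)/\ff_p}$ is spanned by the elements $dx_i-z^{n_i}dt$. Hence
\[
df=\sum_ic_i\,(dx_i-z^{n_i}dt)\qquad\text{with }c_i\in K(V).
\]
As $E/K$ is separable and $t\notin K^p$, we have $dt\neq0$. As the $dx_i$ are independent in $\Omega^1_{E/K}$, the elements $dt,dx_1,\dots,dx_r$ are part of an $E$-basis of $\Omega^1_{E/\ff_p}$. Comparing coefficients gives $c_i\in E$ and $\sum c_iz^{n_i}\in E$. But $z$ is transcendental over $E$, and the $n_i$ are distinct and positive. So all $c_i$ vanish. Thus $df=0$, and $f\in E^p$.
\end{proof}

\begin{rem}\label{R:class}
The rationality condition in (iii) holds whenever $\varphi$ is defined over $K$. In that case $\im_{L/K}A$ is the $K$-model of $A$. Hence, for $L$ as in the theorem, every $K$-isogeny whose kernel is infinitesimal of height $\le n$ occurs as the canonical map $\im_{L/K}\alb_{V_L/L}\to\alb_{V/K}$. The condition is not vacuous. If $L$ is the perfect closure and $H\subseteq B_L[F]$ is any subgroup, then the natural isogeny $\varphi\colon A=(B_L/H)^{(1/p)}\to B_L$ has $\varphi(A[F])=H$. When $B[F]\cong\alpha_p^2$ and $K$ is imperfect, $H$ need not be defined over $K$.

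Finally, suppose that $[K:K^p]=p$, and let $L/K$ be arbitrary. Then $L_\infty=K^{1/p^n}$ for some $n\le\infty$. Either $L_\infty$ is perfect, or $L_\infty^{1/p}$ has degree $p$ over $L_\infty$ and is not contained in $L$. In both cases $L/L_\infty$ is separable, so $\beta_{L/K}=(\beta_{L_\infty/K})_L$. The theorem thus lists the possible isogenies for every extension of $K$.
\end{rem}

\section{The universal property over an arbitrary base}

The field $K$ now has arbitrary characteristic. Let $V$ be admissible, with Albanese morphism $a\colon V\to P$, and put $B=\alb_{V/K}$. We begin with the case $\Gamma(V,\calo_V)=K$, in which $V$ is geometrically admissible.

\begin{lem}\label{L:antiaffine}
Suppose that $\operatorname{char}K=p>0$ and $\Gamma(V,\calo_V)=K$. Let $\calg$ be an algebraic $K$-group such that $\calg_{\bar K}$ is an extension of an abelian variety by a unipotent group. Then every morphism from $V$ to a $\calg$-torsor $Y$ factors through $a$.
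\end{lem}

\begin{proof}
Let $p^n$ kill the unipotent group. Over $\bar K$, multiplication by $p^n$ on $\calg$ factors through the abelian quotient. So $A=p^n\calg$ is an abelian variety, and $A_{\bar K}$ maps onto that quotient. Hence $\calg/A$ is unipotent, and $Y/A$ is affine. The morphism $V\to Y/A$ therefore factors through a $K$-point, so $V$ maps into an $A$-torsor contained in $Y$.
\end{proof}

\begin{pro}\label{P:antiaffine}
Suppose that $\Gamma(V,\calo_V)=K$. Then $N_{L/K}=0$ for every extension $L/K$. If $\operatorname{char}K>0$, then moreover $a^*\colon H^1(P,\calo_P)\to H^1(V,\calo_V)$ is injective.
\end{pro}

\begin{proof}
By Proposition~\ref{P:sep}, we may assume that the characteristic is positive. Let $L/K$ be finite and purely inseparable, and let $f\colon V_L\to Q$ be a morphism to an abelian torsor. By \ref{F:weil} and Lemma~\ref{L:antiaffine}, its adjoint $V\to\res_{L/K}Q$ factors through $a$. So $f$ factors through $a_L$. Every morphism over $K^{1/p}$ is defined over such an $L$. Hence $N_{K^{1/p}/K}=0$, and Corollary~\ref{C:test} gives the first assertion.

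For the second, we may now assume that $K$ is algebraically closed and $P=B$. A class $\xi\in H^1(B,\calo_B)$ is the class of the $\mathbb G_a$-torsor underlying a commutative extension $\pi\colon\calg\to B$ of $B$ by $\mathbb G_a$ \cite[VII.17, Thm.~7]{Ser88}. If $a^*\xi=0$, then $a$ lifts to $\calg$. By Lemma~\ref{L:antiaffine}, the lift is $g\circ a$ for some $g\colon B\to\calg$. Then $\pi\circ g\circ a=a$, so $g$ is a section of $\pi$, and $\xi=0$.
\end{proof}

\begin{exa}
In characteristic zero, injectivity can fail. The universal vector extension $V\to B$ of an elliptic curve satisfies $\Gamma(V,\calo_V)=K$ \cite[\S2]{Bri09}, and its Albanese variety is $B$. Its class in $H^1(B,\calo_B)$ is nonzero, and vanishes on $V$.
\end{exa}

\begin{teo}\label{T:univ}
The morphism $a$ is universal over a $K$-scheme $S$ if and only if at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
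\item $S$ is reduced, and $a$ is universal over $\kappa(\eta)$ for the generic point $\eta$ of each irreducible component of $S$;
\item $\Gamma(V,\calo_V)=K$, and $a^*\colon H^1(P,\calo_P)\to H^1(V,\calo_V)$ is injective.
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma~\ref{L:descent}(i), factorizations through $a$ are unique, and so they glue. Only their existence over the affine opens $\spec C\subseteq S$ is at issue.

\smallskip
\emph{Sufficiency.} Let $f\colon V_C\to Q$ be a morphism to an abelian torsor over $C$. In case (i), $C$ embeds in the product of the residue fields of its minimal primes, and Lemma~\ref{L:descent}(ii) applies.

Assume (ii). We show that $f$ factors through $a_C$ for every $K$-algebra $C$. By spreading out, we may assume that $C$ is of finite type. By Krull's intersection theorem, $C$ embeds in the product of the local Artinian quotients of $C\otimes_K\bar K$. By Lemma~\ref{L:descent}(ii), we may thus assume that $C$ is a finite local $\bar K$-algebra. We argue by induction on its length, the case $C=\bar K$ being Proposition~\ref{P:antiaffine}.

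Let $I\subseteq C$ be an ideal of length one, and let $g_0\colon P_{C/I}\to Q$ satisfy $g_0\circ a_{C/I}=f_{C/I}$. The tangent bundle of the closed fiber of $Q$ is trivial, say equal to $\calo\otimes\mathfrak q$. The obstruction to lifting $g_0$ to $P_C$ lies in $H^1(P_{\bar K},\calo)\otimes\mathfrak q\otimes I$. Its pull-back to $V_{\bar K}$ is the obstruction to lifting $f_{C/I}$, which is zero. By (ii), $g_0$ has a lift $g$. The lifts $f$ and $g\circ a_C$ of $f_{C/I}$ differ by an element of
\[
H^0(V_{\bar K},\calo)\otimes\mathfrak q\otimes I=H^0(P_{\bar K},\calo)\otimes\mathfrak q\otimes I .
\]
After modifying $g$ by this element, we have $f=g\circ a_C$.

\smallskip
\emph{Necessity.} Suppose that $a$ is universal over $S$. If $S$ is reduced, then $\kappa(\eta)=\calo_{S,\eta}$. Every morphism from $V_{\kappa(\eta)}$ to an abelian torsor then spreads out to a neighborhood of $\eta$, where it factors through $a$. So (i) holds.

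If $S$ is not reduced, choose an affine open $\spec C\subseteq S$ and an element $0\neq\epsilon\in C$ with $\epsilon^2=0$. We prove (ii). Let $r\in\Gamma(V,\calo_V)$. Choose an elliptic curve $E/K$ and a closed immersion $\spec K[\tau]/(\tau^2)\to E$ supported at the origin. The assignment $\tau\mapsto r\otimes\epsilon$ defines a morphism $f\colon V_C\to E$. By hypothesis, $f=g\circ a_C$ for some $g\colon P_C\to E$. By Lemma~\ref{L:descent}(i), $g$ is zero modulo $\epsilon$. So $g$ lands in an affine neighborhood of the origin, and factors through $\spec\Gamma(P_C,\calo)=\spec C$. It follows that $r\otimes\epsilon\in1\otimes C$, and so $r\in K$.

Finally, suppose that $0\neq\xi\in H^1(P,\calo_P)$ satisfies $a^*\xi=0$. Choose $0\ne v\in\lie B$. Let $\mathcal P$ be the deformation of $P$ over $K[\tau]/(\tau^2)$ with class
\[
\xi\otimes v\in H^1(P,\calo_P)\otimes\lie B=H^1(P,T_P).
\]
A proper flat family of finite presentation whose fibers are abelian torsors is an abelian torsor \cite[\S5]{LS}, so this holds for $\mathcal P$. The obstruction to extending $a$ to a morphism $V_{K[\tau]/(\tau^2)}\to\mathcal P$ is $\pm a^*\xi\otimes v=0$. Base change along $\tau\mapsto\epsilon$ then gives a morphism $V_C\to\mathcal P_C$ which equals $a$ modulo $\epsilon$. By hypothesis, it factors through some $g\colon P_C\to\mathcal P_C$. By Lemma~\ref{L:descent}(i), $g$ is the identity modulo $\epsilon$. Thus $g$ is an isomorphism between the deformations $P_C$ and $\mathcal P_C$ of $P_{C/\epsilon C}$. But these differ by the nonzero class $\xi\otimes v\otimes\epsilon\in H^1(P,T_P)\otimes_K\epsilon C$. This contradiction proves (ii).
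\end{proof}

\begin{thebibliography}{ACMV26}

\bibitem[ACMV26]{ACMV}
J.~D. Achter, S.~Casalaina-Martin, and C.~Vial, \emph{A complete answer to Albanese base change for incomplete varieties}, Ann. Inst. Fourier (Grenoble) \textbf{76} (2026), no.~2, 789--828. Statements and numbering are quoted from arXiv:2210.05017.

\bibitem[BBM82]{BBM}
P.~Berthelot, L.~Breen, and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math., vol.~930, Springer, 1982.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bri09]{Bri09}
M.~Brion, \emph{Anti-affine algebraic groups}, J. Algebra \textbf{321} (2009), 934--952.

\bibitem[Bri17]{Bri17}
M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math., vol.~94, Amer. Math. Soc., 2017, pp.~53--126.

\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, second ed., Cambridge Univ. Press, 2015.

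\bibitem[Con06]{Con06}
B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. (2) \textbf{52} (2006), 37--108.

\bibitem[Con17]{Con17}
B.~Conrad, \emph{Albanese variety over non-perfect fields}, MathOverflow, question 260982, 2017.

\bibitem[Gro62]{FGA}
A.~Grothendieck, \emph{Fondements de la g\'eom\'etrie alg\'ebrique}, Secr\'etariat math\'ematique, Paris, 1962.

\bibitem[Igu55]{Igu55}
J.~Igusa, \emph{A fundamental inequality in the theory of Picard varieties}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 317--320.

\bibitem[Kra70]{Kra70}
H.~Kraft, \emph{Inseparable K\"orpererweiterungen}, Comment. Math. Helv. \textbf{45} (1970), 110--118.

\bibitem[LS21]{LS}
B.~Laurent and S.~Schr\"oer, \emph{Para-abelian varieties and Albanese maps}, arXiv:2101.10829.

\bibitem[MFK94]{MFK}
D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.

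\bibitem[ML39]{ML39}
S.~Mac~Lane, \emph{Modular fields. I. Separating transcendence bases}, Duke Math. J. \textbf{5} (1939), 372--393.

\bibitem[Sch23]{Sch}
S.~Schr\"oer, \emph{Albanese maps for open algebraic spaces}, Int. Math. Res. Not. (2023), rnad187; arXiv:2204.02613.

\bibitem[Ser60]{Ser60}
J.-P. Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire C.~Chevalley 1958/59, exp.~10, Paris, 1960.

\bibitem[Ser88]{Ser88}
J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Math., vol.~117, Springer, 1988.

\bibitem[Ses60]{Ses}
C.~S. Seshadri, \emph{L'op\'eration de Cartier. Applications}, S\'eminaire C.~Chevalley 1958/59, exp.~6, Paris, 1960.

\bibitem[Ste26]{Ste}
B.~Steklov, \emph{Galois coinvariants and fundamental groups of arithmetic schemes}, arXiv:2610.16760.

\bibitem[Swe68]{Swe68}
M.~E. Sweedler, \emph{Structure of inseparable extensions}, Ann. of Math. (2) \textbf{87} (1968), 401--410.

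\bibitem[Tot13]{Tot13}
B.~Totaro, \emph{Pseudo-abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 693--721.

\bibitem[Wat75]{Wat75}
W.~C. Waterhouse, \emph{The structure of inseparable field extensions}, Trans. Amer. Math. Soc. \textbf{211} (1975), 39--56.

\bibitem[Wit08]{Wit08}
O.~Wittenberg, \emph{On Albanese torsors and the elementary obstruction}, Math. Ann. \textbf{340} (2008), 805--838.

\end{thebibliography}

\end{document}
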